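\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\one}{\mathbf 1}
\newcommand{\Th}{\operatorname{Th}}
\numberwithin{equation}{section}

\title[A short proof of cohomological non-rigidity]{A short proof of the cohomological non-rigidity of toric manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For each $d\geq4$, Fu, Gong, Ivanov and Li found projective toric manifolds of complex dimension $d$, and quasitoric manifolds over the $d$-cube, whose homotopy types are not determined by the integral cohomology ring together with the $5$-fold suspension. They deduced this from a criterion for $\CP^1$-bundles over a $6$-manifold. We give a shorter proof of the criterion, under the same hypotheses and with three suspensions in place of five. The cohomology of the base is recovered by intersecting the hyperplanes on which the top power vanishes, and the suspensions are compared by elementary obstruction theory. We also verify the hypotheses for a toric and a quasitoric base by one calculation, without finding the automorphisms of their cohomology rings.
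\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A class of manifolds is cohomologically rigid if any two of its members with isomorphic integral cohomology rings are homeomorphic. Masuda and Suh~\cite{MS08} raised the question of rigidity for toric manifolds, that is, smooth complete toric varieties, and for the quasitoric manifolds of~\cite{DJ91}. Our reference for both classes is~\cite{BP15}.

Rigidity holds, among other cases, for Bott manifolds~\cite{CHJ25}, for second Betti number two~\cite{CP17}, for quasitoric manifolds over the $3$-cube~\cite{Has17}, and for smooth toric Fano fourfolds~\cite{Cho26}. Fu, Gong, Ivanov and Li~\cite{FGIL} recently showed that it fails in each complex dimension $d\geq4$, even up to homotopy equivalence. The purpose of this paper is to simplify the proof of their main theorem.

Cohomology has integer coefficients unless others are shown. For a manifold $B$ and $\alpha\in H^2(B)$, let $L_\alpha$ be the line bundle with $c_1(L_\alpha)=\alpha$, and put
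\[
\one=L_0,\qquad P_\alpha=\mathbb P(\one\oplus L_\alpha).
\]
Following~\cite{FGIL}, we call a pair of degree two classes \emph{strong} if its classifying map to $\CP^\infty\times\CP^\infty$ can be deformed into $\CP^\infty\vee\CP^\infty$.

\begin{theorem*}[Theorems~\ref{thm:nonrigid} and~\ref{thm:suspension}]
Suppose that $B$ is a closed, connected, oriented smooth $6$-manifold, that $H^2(B)$ generates the ring $H^*(B)$, and that $u,v\in H^2(B)$ have the following properties:
\begin{enumerate}
\item $uv=0$, but the pair $(u,v)$ is not strong;
\item $(u+v)^2\neq0$;
\item $(u+v)^2h=0$ and $h^3\neq0$ for some $h\in H^2(B)$;
\item if a graded ring automorphism $\varphi$ of $H^*(B)$ fixes $(u-v)^2$, then $\varphi(u-v)=\pm(u-v)$.
\end{enumerate}
Let $N$ be a finite, possibly empty, product of complex projective spaces. Then $P_{u-v}\times N$ and $P_{u+v}\times N$ have isomorphic cohomology rings and different homotopy types. Their $3$-fold suspensions, and hence their $5$-fold suspensions, are homotopy equivalent.
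\end{theorem*}

With five suspensions, this is \cite[Theorem~4.1 and Corollary~5.2]{FGIL}. From that paper we take the notion of a strong pair, the idea of factoring the volume polynomial, and the final step of restricting a tautological pair to a section. The simplifications are in three places.

First, the proof in~\cite{FGIL} analyses a ring isomorphism in two rounds. It differentiates the cubic factor of the volume polynomial to show that $H^*(N)$ is preserved, passes to a quotient, and then shows that the induced isomorphism preserves $H^*(B)$. We observe that $H^2(B;\Q)$ is already the common kernel of the \emph{linear} factors for $P_{u\pm v}\times N$, so the first round and the quotient are unnecessary. The image of the fibre generator is then read off from its square. Generators normalised by completing the square are used in a similar way for Bott manifolds in~\cite{CMM15}.

Second, the tautological pair is strong because $P_\alpha$ is a union of two disc bundles. Thus we need neither the description of strong pairs by splittings of vector bundles nor the model of $\CP^\infty\vee\CP^\infty$ on which it rests.

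Third, the suspensions are compared in~\cite{FGIL} through injectivity of the Chern character, realification and a cancellation theorem. We use instead that the two sphere bundles agree over the $5$-skeleton of $B$, and that $\pi_5SO(3)\to\pi_5SO(5)$ is zero. This is what saves two suspensions. The discrepancy in $\pi_5(S^3)=\Z/2$ that appears here is of the kind studied by Atiyah and Rees~\cite{AR76} for rank two bundles on $\CP^3$.

To make the toric application self-contained, we also exhibit bases satisfying (1)--(4). The quasitoric one is that of \cite[\S7.2]{FGIL}. The toric one has $b_2=5$, whereas that of \cite[\S7.1]{FGIL} has $b_2=4$; it is chosen so that one calculation serves for both. Condition~(4) comes down to listing the integer squares that differ by $24$.

Sections~\ref{sec:strong} and~\ref{sec:bundles} collect what we need about strong pairs and projective bundles. The theorem is proved in Sections~\ref{sec:nonrigid} and~\ref{sec:suspension}, and Section~\ref{sec:examples} contains the examples. No result of~\cite{FGIL} is assumed.

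\subsection*{Use of artificial intelligence}
This paper was written by an AI assistant. None of its proofs relies on a computer calculation.

\section{Strong zero-product pairs}\label{sec:strong}

In this section we give one sufficient and one necessary condition for a pair to be strong. The necessary condition is used only for the examples.

\begin{definition}[{\cite[\S2]{FGIL}}]
Let $X$ be a CW complex and $u,v\in H^2(X)$. The pair $(u,v)$ is a \emph{strong zero-product pair}, or simply \emph{strong}, if it is classified by a map $X\to\CP^\infty\times\CP^\infty$ with image in $\CP^\infty\vee\CP^\infty$.
\end{definition}

Pullbacks of strong pairs are strong. If $(u,v)$ is strong, so are $(v,u)$ and $(-u,-v)$, because the wedge is invariant under exchange of the factors and under complex conjugation. The next lemma is the familiar covering argument from Lusternik--Schnirelmann theory.

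\begin{lemma}\label{lem:cover}
If $X$ is the union of subcomplexes $X_1$ and $X_2$ with $u|_{X_1}=0$ and $v|_{X_2}=0$, then $(u,v)$ is strong.
\end{lemma}

\begin{proof}
By homotopy extension, $u$ is classified by a map sending $X_1$ to the basepoint, and $v$ by a map sending $X_2$ to the basepoint. Together these maps take values in the wedge.
\end{proof}

The following obstruction, and its derivation from Rokhlin's theorem, are due to \cite[Proposition~2.10]{FGIL}.

\begin{proposition}\label{prop:rokhlin}
Let $(u,v)$ be a strong pair on a closed oriented smooth $6$-manifold $B$. If $u+v$ reduces to $w_2(B)$ modulo $2$, then $48$ divides $\int_B(up_1(B)-u^3)$.
\end{proposition}

\begin{proof}
By compactness, the pair is classified by a map $B\to\CP^r\vee\CP^r$ for some $r$. Make it transverse to a hyperplane of the first summand that misses the basepoint, and let $D$ be the preimage. This is a closed oriented $4$-manifold dual to $u$, with normal bundle $L_u|_D$, and $v|_D=0$. Hence $w_2(D)=(w_2(B)-u)|_D=0$. The signature of a closed smooth spin $4$-manifold is divisible by $16$~\cite{Rok52}, and the signature theorem~\cite[\S19]{MS74} gives
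\[
\int_Bu\bigl(p_1(B)-u^2\bigr)=\int_Dp_1(D)=3\operatorname{sign}(D).\qedhere
\]
\end{proof}

\section{Projective bundles}\label{sec:bundles}

Here we fix notation for $P_\alpha$, where $B$ is a closed smooth manifold and $\alpha\in H^2(B)$. Let $z\in H^2(P_\alpha)$ be the first Chern class of the dual tautological line bundle. The projective bundle formula reads
\begin{equation}\label{eq:ring}
H^*(P_\alpha)=H^*(B)[z]/\langle z(z+\alpha)\rangle.
\end{equation}
The summands $\one$ and $L_\alpha$ define sections $\sigma$ and $\tau$ of $P_\alpha$, with $\sigma^*z=0$ and $\tau^*z=-\alpha$. We put $y=2z+\alpha$, so that
\begin{equation}\label{eq:y}
y^2=\alpha^2,\qquad \sigma^*y=\alpha,\qquad
H^*(P_\alpha;\Q)=H^*(B;\Q)\oplus H^*(B;\Q)\,y.
\end{equation}

\begin{lemma}[{cf.~\cite[Proposition~3.6]{FGIL}}]\label{lem:tautological}
The pair $(z,z+\alpha)$ is strong.
\end{lemma}

\begin{proof}
Cutting each fibre along its equator divides $P_\alpha$ into two disc bundles, which deformation retract onto $\sigma(B)$ and $\tau(B)$. The class $z$ vanishes on the first and $z+\alpha$ on the second. Apply Lemma~\ref{lem:cover}.
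\end{proof}

\section{Cohomological non-rigidity}\label{sec:nonrigid}

In this section and the next, $B$ is a closed, connected, oriented smooth $6$-manifold with $H^*(B)$ generated in degree two. By Poincar\'e duality and universal coefficients, its homology and cohomology are free and concentrated in even degrees. We fix $u,v\in H^2(B)$ with $uv=0$ and set
\[
N=\CP^{d_1}\times\dots\times\CP^{d_k},\qquad
X_\pm=P_{u\pm v}\times N,\qquad n=4+d_1+\dots+d_k,
\]
where $k\geq0$ and $d_i\geq1$. Let $x_1,\dots,x_k$ be the standard generators of $H^2(N)$, and let $z_\pm,y_\pm\in H^2(X_\pm)$ be the classes from Section~\ref{sec:bundles}. Both $y_+$ and $y_-$ have square
\[
\omega=(u+v)^2=(u-v)^2\in H^4(B).
\]

\begin{theorem}\label{thm:nonrigid}
The graded rings $H^*(X_-)$ and $H^*(X_+)$ are isomorphic. If conditions \textup{(1)--(4)} of the introduction hold, then $X_-$ and $X_+$ are not homotopy equivalent.
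\end{theorem}

The proof uses two lemmas, in which we assume conditions (2) and (3).

\begin{lemma}\label{lem:hyperplanes}
The subspace $H^2(B;\Q)$ is the intersection of all linear hyperplanes of $H^2(X_\pm;\Q)$ on which $w\mapsto w^n$ vanishes identically.
\end{lemma}

\begin{proof}
Write $y=y_\pm$ and $w=\beta+sy+\sum m_ix_i$, with $\beta\in H^2(B;\Q)$ and $s,m_i\in\Q$. As $y^2=\omega$ and $H^8(B)=0$, we have $(\beta+sy)^4=4sy(\beta^3+s^2\omega\beta)$. For degree reasons $w^n$ is a multinomial coefficient times $(\beta+sy)^4\prod(m_ix_i)^{d_i}$. So, up to a nonzero constant, $\int_{X_\pm}w^n$ is the polynomial
\[
s\,m_1^{d_1}\cdots m_k^{d_k}\,G(\beta,s),\qquad\text{where}\quad
G(\beta,s)=\int_B\beta^3+s^2\int_B\omega\beta.
\]
The hyperplanes in question are the kernels of its linear factors. Since the equations $s=m_1=\dots=m_k=0$ define $H^2(B;\Q)$, it suffices to show that $G$ has no linear factor.

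Suppose that $\lambda(\beta)+cs$ is one. By (3), $G(h,s)$ is a nonzero constant, so $c=0$ and $\lambda(h)\neq0$. Then $\lambda$ divides the coefficient of $s^2$ in $G$, which is the linear form $\int_B\omega\beta$. This form vanishes at $h$ while $\lambda$ does not, so it is zero. Poincar\'e duality gives $\omega=0$, contrary to (2).
\end{proof}

\begin{lemma}\label{lem:isomorphisms}
Every graded ring isomorphism $\Phi\colon H^*(X_-)\to H^*(X_+)$ maps $H^*(B)$ onto itself and sends $y_-$ to $\pm y_+$.
\end{lemma}

\begin{proof}
The first assertion follows from Lemma~\ref{lem:hyperplanes}, because $H^2(B)$ is a direct summand of $H^2(X_\pm)$ and generates $H^*(B)$. Write $\Phi(z_-)\equiv sz_++\mu$ modulo $H^2(B)$, with $s\in\Z$ and $\mu\in H^2(N)$. Then $\Phi(y_-)=\beta+sy_++2\mu$ for some $\beta\in H^2(B)$, and squaring gives
\[
\Phi(\omega)=(\beta^2+s^2\omega)+2s\beta y_++4(\beta+sy_+)\mu+4\mu^2.
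\]
Over $\Q$, the four terms lie in the respective summands of
\[
H^4(B)\oplus H^2(B)y_+\oplus\bigl(H^2(P_{u+v})\otimes H^2(N)\bigr)\oplus H^4(N).
\]
Since $0\neq\Phi(\omega)\in H^4(B)$, the first term is nonzero and the others vanish. The first and third terms give $\mu=0$. Hence $s=\pm1$, as $z_-$ is primitive modulo $H^2(B)$. The second term now gives $\beta=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonrigid}]
The substitution $z_-\mapsto z_++v$ turns $z_-(z_-+u-v)$ into $(z_++v)(z_++u)=z_+(z_++u+v)$. By~\eqref{eq:ring} and the K\"unneth formula, it defines an isomorphism $H^*(X_-)\cong H^*(X_+)$.

Assume (1)--(4), and suppose that $f\colon X_+\to X_-$ is a homotopy equivalence. By Lemma~\ref{lem:isomorphisms}, $f^*$ preserves $H^*(B)$ and $f^*y_-=\pm y_+$. Squaring shows that $f^*$ fixes $\omega$, so $f^*(u-v)=\pm(u-v)$ by (4). In view of~\eqref{eq:y}, the composite
\[
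g\colon B\xrightarrow{(\sigma,\,\mathrm{const})}X_+\xrightarrow{\ f\ }X_-\longrightarrow P_{u-v}
\]
satisfies $g^*y_-=\pm(u+v)$ and $g^*(u-v)=\pm(u-v)$, with independent signs. It therefore pulls the strong pair of Lemma~\ref{lem:tautological},
\[
(z_-,\,z_-+u-v)=\Bigl(\frac{y_--(u-v)}2,\ \frac{y_-+(u-v)}2\Bigr),
\]
back to $\pm(u,v)$ or $\pm(v,u)$. Thus $(u,v)$ is strong, contrary to (1).
\end{proof}

\section{Homotopy equivalence after suspensions}\label{sec:suspension}

In this section we compare the suspensions of $X_-$ and $X_+$. The only assumption on $u$ and $v$ is that $uv=0$.

\begin{theorem}\label{thm:suspension}
There is a homotopy equivalence $\Sigma^3X_-\simeq\Sigma^3X_+$.
\end{theorem}

We write $\R^j$ for the trivial real bundle of rank $j$.

\begin{lemma}\label{lem:SO}
Every map $S^5\to SO(3)$ becomes null-homotopic in $SO(5)$.
\end{lemma}

\begin{proof}
Lift the map to $q\colon S^5\to S^3\subset\mathbb H$. As a map to $SO(4)=SO(\mathbb H)$ it is then $x\mapsto qx\bar q$, the pointwise product of $x\mapsto qx$ and $x\mapsto x\bar q$. These two factors are conjugate under the element $(x,r)\mapsto(\bar x,-r)$ of the connected group $SO(5)=SO(\mathbb H\oplus\R)$, so they are homotopic there. Our map is thus homotopic in $SO(5)$ to $x\mapsto q^2x$. But the pointwise square $q^2$ represents $2[q]$, which is zero because $\pi_5(S^3)=\Z/2$; see \cite[Chapter~XIV]{Tod62}.
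\end{proof}

\begin{lemma}\label{lem:real}
The real vector bundles $L_{u-v}\oplus\R^3$ and $L_{u+v}\oplus\R^3$ over $B$ are isomorphic.
\end{lemma}

\begin{proof}
Triangulate $B$. There are two obstructions to a nowhere-zero section of $L_v\oplus L_u$ over the $5$-skeleton \cite[Part~III]{Ste51}. The first is the Euler class $uv=0$, and the second lies in $H^5(B;\pi_4(S^3))=0$. Such a section therefore exists. Its orthogonal complement has first Chern class $u+v$, so over the $5$-skeleton there is a unitary isomorphism $L_v\oplus L_u\cong\one\oplus L_{u+v}$.

For Hermitian line bundles $L$ and $L'$, the traceless Hermitian endomorphisms of $L\oplus L'$ form the real bundle $\operatorname{Hom}(L,L')\oplus\R$. We thus obtain an isometry $L_{u-v}\oplus\R\cong L_{u+v}\oplus\R$ over the $5$-skeleton. In suitably oriented trivialisations over a $6$-simplex, it is given on the boundary by a map $S^5\to SO(3)$. By Lemma~\ref{lem:SO}, its sum with the identity of $\R^2$ extends over every $6$-simplex.
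\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:suspension}]
As in \cite[\S5]{FGIL}, we split off a Thom space. Embed $Y=B\times N$ in $X_\pm$ by $\tau\times\mathrm{id}$. The complement is the total space of the pullback $E_\pm$ of $L_{u\pm v}$ to $Y$, so $X_\pm/Y$ is the Thom space $\Th(E_\pm)$. The projection retracts $X_\pm$ onto $Y$. Hence the sum of the suspended projection and quotient maps,
\[
\Sigma X_\pm\longrightarrow\Sigma Y\vee\Sigma\Th(E_\pm),
\]
is a homology isomorphism of simply connected complexes, and so a homotopy equivalence. Suspending twice more gives $\Sigma^3X_\pm\simeq\Sigma^3Y\vee\Th(E_\pm\oplus\R^3)$. The two Thom spaces are homeomorphic by Lemma~\ref{lem:real}.
\end{proof}

This completes the proof of the theorem stated in the introduction.

\section{Toric and quasitoric examples}\label{sec:examples}

In this section we check conditions (1)--(4) for two bases at once.

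\subsection{Standard facts}
Let $B$ be a projective toric or a quasitoric manifold over a simple polytope $Q$, with facets $F_i$ and ray generators or characteristic vectors $\rho_i$. The ring $H^*(B)$ has one generator $D_i$ of degree two for each facet. Its relations are the coordinates of $\sum D_i\rho_i=0$, together with $D_{i_1}\cdots D_{i_r}=0$ whenever $F_{i_1}\cap\dots\cap F_{i_r}=\varnothing$. Moreover,
\begin{equation}\label{eq:classes}
w_2(B)=\sum D_i \bmod 2,\qquad p_1(B)=\sum D_i^2;
\end{equation}
see \cite[\S\S10--11]{Dan78} and \cite[\S7.3]{BP15}.

Every line bundle on $B$ is a tensor product of powers of the equivariant line bundles attached to the facets. If $B$ is projective toric, it follows that $P_\alpha$ is too \cite[\S7.3]{CLS11}. If $B$ is quasitoric, the lifted torus action and the rotation of the fibres make $P_\alpha$ a quasitoric manifold over $Q\times I$.

\subsection{Two manifolds over prisms}
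For $m\in\{4,6\}$, take the prism over an $m$-gon, with side facets $F_1,\dots,F_m$ in cyclic order. Assign to them the first $m$ columns of
\[
(\rho_1,\dots,\rho_6)=
\begin{pmatrix}
1&2&1&0&-1&0\\
0&1&1&1&0&-1\\
0&0&0&0&0&0
\end{pmatrix},
\]
and assign $(0,0,1)^T$ and $(-4,-3,-1)^T$ to the top and bottom. The three vectors at each vertex form a basis of $\Z^3$. For $m=4$ we get a quasitoric manifold $B_4$ over $I^3$. For $m=6$ these triples span the maximal cones of a fan. It is obtained from the fan of a Bott manifold, with side rays $\rho_1,\rho_4,\rho_5,\rho_6$, by star subdivision at $\rho_3=\rho_1+\rho_4$ and then at $\rho_2=\rho_1+\rho_3$. The resulting toric manifold $B_6$ is a Bott manifold blown up twice, so it is projective.

Let $B=B_m$, and put $D_5=D_6=0$ if $m=4$. The top and bottom facets have the same class $t$. With $a=D_2$ and $b=D_3$, the other linear relations are
\begin{equation}\label{eq:linear}
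a':=D_6-D_4=a+b-3t,\qquad b':=D_5-D_1=2a+b-4t.
\end{equation}
The monomial relations are $t^2=0$ and $D_iD_j=0$ for disjoint side facets $F_i,F_j$. In particular, for both values of $m$,
\begin{equation}\label{eq:quadratic}
t^2=aa'=bb'=0.
\end{equation}
Define
\[
u=3a+b-3t,\qquad v=a+2b-2t.
\]
For $m=4$ this is the example of \cite[\S7.2]{FGIL} in other coordinates.

\begin{lemma}\label{lem:123}
The classes $u,v$ satisfy conditions \textup{(1)--(3)}, and $(u+v)^3\neq\pm(u-v)^3$.
\end{lemma}

\begin{proof}
Expanding gives $uv=3aa'+2bb'+6t^2=0$. The monomial $tab$ corresponds to a vertex, so it generates $H^6(B)$; we identify $H^6(B)$ with $\Z$ by $tab=1$. Multiplying~\eqref{eq:quadratic} by $t$, $a$ and $b$, we find
\[
ta^2=-1,\quad tb^2=-2,\quad a^2b=1,\quad ab^2=2,\quad a^3=-4,\quad b^3=-12.
\]
Hence $u^3=-30$ and $v^3=-40$. Since $uv=0$, we get $(u+v)^3=-70$ and $(u-v)^3=10$, which proves (2) and the last assertion. For (3) take $h=4u-3v$, so that
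\[
(u+v)^2h=4u^3-3v^3=0,\qquad h^3=64u^3-27v^3=-840.
\]
By~\eqref{eq:classes}, $w_2(B)$ is the reduction of $a+b+a'+b'=u+v-2t$. Using $D_1D_5=D_4D_6=0$ and~\eqref{eq:quadratic}, we also have
\[
p_1(B)=a^2+a'^2+b^2+b'^2=(b-3t)^2+(2a-4t)^2.
\]
The products of this class with $a,b,t$ are $-4,-12,-6$. Thus $up_1(B)-u^3=-6+30=24$, and Proposition~\ref{prop:rokhlin} gives (1).
\end{proof}

\begin{lemma}\label{lem:4}
The only classes $w\in H^2(B)$ with $w^2=(u-v)^2$ are $\pm(u-v)$ and $\pm(u+v)$. Consequently, condition \textup{(4)} holds.
\end{lemma}

\begin{proof}
Write $w=rt+ia+jb+kD_5+lD_6$ with integer coefficients, and recall that $u-v=2a-b-t$. Regard both as linear functions on the space of solutions of~\eqref{eq:linear}. We evaluate them at the following solutions with $t=1$.
\[
\begin{array}{c|l|c|c}
m&(D_1,\dots,D_6)&u-v&w\\ \hline
4,6&(-2,3,0,0,0,0)&5&r+3i\\
4,6&(0,0,4,-1,0,0)&-5&r+4j\\ \hline
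4&(4,0,0,3,0,0)&-1&r\\
6&(0,0,0,3,-4,0)&-1&r-4k\\
6&(0,0,0,0,-4,-3)&-1&r-4k-3l\\
6&(4,0,0,0,0,-3)&-1&r-3l
\end{array}
\]
The quadratic polynomial $w^2-(u-v)^2$ vanishes in $H^4(B)$, so it is $ct^2$, for some $c\in\Z$, plus a combination of products $D_iD_j$ of disjoint side facets. In each row for the given $m$, the two nonzero entries belong to adjacent facets, so these products vanish. Therefore $w^2$ takes the value $c+25$ in the first two rows and $c+1$ in the remaining rows for $m$.

The only pairs of integer squares differing by $24$ are $(1,25)$ and $(25,49)$. So the values of $w$ in those remaining rows all lie in $\{\pm1\}$ or all lie in $\{\pm5\}$. If $m=6$, their differences $4k$ and $3l$ belong to $\{0,\pm2,\pm10\}$, whence $k=l=0$. For either $m$, after changing the sign of $w$ we may thus assume that $r=-1$ or $r=-5$.

If $r=-1$, then $r+3i,r+4j\in\{\pm5\}$, which forces $(i,j)=(2,-1)$ and $w=u-v$. If $r=-5$, then $r+3i,r+4j\in\{\pm7\}$, which forces $(i,j)=(4,3)$ and $w=u+v$.

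Finally, an automorphism of $H^*(B)$ acts on $H^6(B)$ by a sign. By Lemma~\ref{lem:123} it cannot send $u-v$ to $\pm(u+v)$, and (4) follows.
\end{proof}

\begin{corollary}
For each $d\geq4$ there are two projective toric manifolds of complex dimension $d$ that have isomorphic cohomology rings and homotopy equivalent $3$-fold suspensions but different homotopy types. The same is true of quasitoric manifolds over $I^d$.
\end{corollary}

\begin{proof}
By Lemmas~\ref{lem:123} and~\ref{lem:4}, Theorems~\ref{thm:nonrigid} and~\ref{thm:suspension} apply to $B_6$ and to $B_4$. Take $N=(\CP^1)^{d-4}$.
\end{proof}

\end{document}
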